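\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{keylemma}{Key Lemma}
\numberwithin{equation}{section}

\title{Short proof of the tight bound for independent domination of cubic graphs without $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\it independent domination number} $i(G)$ of a graph $G$ is the least number of vertices in a maximal independent set of $G$.

Cho, Choi, Kwon, and Park obtained the tight bound $i(G)\le\frac{5}{14}|V(G)|$ for cubic graphs without $4$-cycles from a weighted inequality for subcubic graphs.
We give a short proof of the full weighted inequality.
One linear inequality at each vertex sorts the vertices of a minimum counterexample into seven classes, and one independent set, chosen in the whole graph at once, then yields a contradiction.
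\end{abstract}

\section{Introduction}

We consider only finite simple graphs.
A set $S$ of vertices of a graph $G$ is {\it dominating} if every vertex of $G$ lies in $S$ or is adjacent to a vertex of $S$.
The {\it domination number} $\gamma(G)$ and the {\it independent domination number} $i(G)$ are the least sizes of a dominating set and of an independent dominating set, respectively.
Goddard and Henning~\cite{GH} survey the latter parameter.

Lam, Shiu, and Sun~\cite{LSS} proved $i(G)\le\frac25|V(G)|$ for connected cubic graphs other than $K_{3,3}$.
Dorbec, Henning, Montassier, and Southey~\cite{DHMS} lowered the constant to $\frac38$ when $C_5\square K_2$ and all graphs containing $K_{2,3}$ are excluded, and a preprint of Bre\v{s}ar, Dravec, and Henning~\cite{BDH} excludes only $K_{3,3}$ and $C_5\square K_2$.

Forbidding short cycles gives better constants.
For girth at least $6$, the constant $\frac4{11}$ was obtained by Henning, L\"owenstein, and Rautenbach~\cite{HLR} in the bipartite case and by Abrishami and Henning~\cite{AH} in general.
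Verstra\"ete conjectured that $\frac13$ suffices for this girth (see~\cite{GH}), and a recent preprint of Cheng, Shen, and Zhang~\cite{CSZ} proves the corresponding bound for $\gamma(G)$.
When only $4$-cycles are forbidden, the best constant was determined by Cho, Choi, Kwon, and Park:

\begin{theorem}[\cite{CCKP}]\label{thm:cubic}
Every cubic graph $G$ with no $4$-cycle satisfies $i(G)\le\frac5{14}|V(G)|$.
\end{theorem}

The generalized Petersen graph $P(7,2)$ attains this bound.
Theorem~\ref{thm:cubic} is the cubic case of the next result, in which $n_k(G)$ counts the vertices of degree $k$ and {\it subcubic} means of maximum degree at most $3$.

\begin{theorem}[\cite{CCKP}]\label{thm:subcubic}
Every subcubic graph $G$ with no $4$-cycle satisfies
\[14\,i(G)\le 14n_0(G)+9n_1(G)+6n_2(G)+5n_3(G).\]
\end{theorem}

Our contribution is a short proof of Theorem~\ref{thm:subcubic}.
The only other proof we know of is the original one, which we cite in its arXiv version.
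It first eliminates vertices of degree $1$ from a minimum counterexample by a long case analysis, including two reductions that insert a new edge.
It then constructs a special cycle, excludes further configurations around that cycle, and ends with discharging.

We keep the framework of~\cite{CCKP}: the weights, the minimum counterexample, the Key Lemma, and the classes $A_j$ and $B_j$.
Weights depending on degrees were used earlier, for instance in~\cite{DHMS}.
The adjacency facts that we need also have counterparts in \cite[Claims 2.1 and 2.3]{CCKP}, and we prove all of them here.
There are two new ingredients.
First, we write the Key Lemma for a single vertex as a linear inequality (Claim~\ref{clm:local}), from which those facts can be read off.
Second, where~\cite{CCKP} selects vertices of degree $2$ along one oriented cycle, we select vertices of degree at most $2$ throughout the graph.
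This dominates everything except the vertices of degree $3$ whose neighbors all have degree $3$, and the cost is found by counting edges.
As a result, vertices of degree $1$ need not be eliminated, triangles need no separate treatment, and the special cycle and the discharging disappear.

The proof occupies Section~\ref{sec:main} and uses the following notation.
We write $d(v)$ for the degree of $v$, and $N(v)$ and $N[v]$ for its open and closed neighborhoods, and we put $N[S]=\bigcup_{v\in S}N[v]$.
As in~\cite{CCKP}, a vertex or neighbor of degree $k$ is called a {\it $k$-vertex} or {\it $k$-neighbor}, and a neighbor in a set $X$ is an {\it $X$-neighbor}.
The number of $k$-neighbors of $v$ is $t_k(v)$.
For a function $f$ on the vertices, $f(X)$ stands for $\sum_{v\in X}f(v)$.

\section{Ratio of independent domination and order}\label{sec:main}

Give a vertex $v$ of a subcubic graph $H$ the {\it weight}
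\[w_H(v)=5+(3-d_H(v))^2,\]
which is $14,9,6,5$ for degree $0,1,2,3$, and let $w(H)$ be the total weight of $H$.
Theorem~\ref{thm:subcubic} states that $14\,i(H)\le w(H)$ whenever $H$ has no $4$-cycle.

Assume that it fails, and fix a counterexample $G$ with the fewest vertices.
Both sides are additive over components, so $G$ is connected, and clearly $G\ne K_1$.
Also, $G$ is not a cycle, because $i(C_n)=\lceil n/3\rceil\le 6n/14$ for all $n\ge3$ other than $4$.
From now on, degrees, neighborhoods, and weights of vertices refer to $G$.

\begin{keylemma}[\cite{CCKP}]
Every non-empty independent set $S$ of $G$ satisfies
\[w(G)-w(G-N[S])<14|S|.\]
\end{keylemma}

\begin{proof}
Adding $S$ to an independent dominating set of $G-N[S]$ gives one of $G$.
By minimality, $w(G)<14\,i(G)\le 14|S|+14\,i(G-N[S])\le 14|S|+w(G-N[S])$.
\end{proof}

To apply this to single vertices, define for each vertex $u$ the integer
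\[h(u)=2^{3-d(u)}-2t_1(u)-t_2(u).\]

\begin{claim}\label{clm:local}
Every vertex $v$ satisfies
\begin{equation}\label{eq:local}
h(N(v))\le\begin{cases}-1&\text{if }d(v)=1,\\ 0&\text{if }d(v)=2,\\ 2&\text{if }d(v)=3.\end{cases}
\end{equation}
\end{claim}

\begin{proof}
Let $g(x)$ be the weight that a vertex $x$ gains on losing one neighbor, so $g(x)=5,3,1$ for $d(x)=1,2,3$.
For every vertex $u$,
\[w(u)-g(N(u))=w(u)-d(u)-4t_1(u)-2t_2(u)=2h(u).\]
As there is no $4$-cycle, each vertex outside $N[v]$ loses at most one neighbor when $N[v]$ is deleted.
Since $g$ is positive, the total gain is at most $\sum_{u\in N(v)}\bigl(g(N(u))-g(v)\bigr)$, whether or not $v$ lies in a triangle.
The Key Lemma now gives
\[14>w(G)-w(G-N[v])\ge w(v)+d(v)g(v)+2h(N(v)).\]
Finally, $w(v)+d(v)g(v)$ equals $14,12,8$ for $d(v)=1,2,3$.
\end{proof}

\begin{claim}\label{clm:types}
The graph $G$ has the following properties:
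\begin{enumerate}[\rm(i)]
\item Every $1$-vertex $v$ has a $3$-neighbor, so $h(v)=4$.
\item Every $2$-vertex $v$ has a $3$-neighbor and no $1$-neighbor, so $h(v)\in\{1,2\}$.
\item Every $3$-vertex $v$ has $h(v)\ge-1$, that is, $2t_1(v)+t_2(v)\le2$.
\end{enumerate}
\end{claim}

\begin{proof}
(i): Suppose that the neighbor $u$ of $v$ has degree at most $2$.
By~\eqref{eq:local}, $h(u)\le-1$, which forces $u$ to have a second neighbor $x$ with $d(x)\le2$.
Then $h(v)=3$ and $h(x)\ge-2$, so~\eqref{eq:local} fails at $u$.

(ii): By (i), no $2$-vertex has a $1$-neighbor, so $h=2-t_2\ge0$ on $2$-vertices.
If a $2$-vertex has two $2$-neighbors, then both have $h=0$ by~\eqref{eq:local}, so each of them again has two $2$-neighbors.
Being connected, $G$ is then a cycle, which we have excluded.

(iii): Choose a $3$-vertex $v$ with $h(v)$ minimum, and suppose that $2t_1(v)+t_2(v)\ge3$.
Then $v$ has at most one $3$-neighbor.
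If it has none, then $h(N(v))\ge3$ by (i) and (ii).
If it has one, then $t_1(v)\ge1$, and (i), (ii), and the choice of $v$ give
\[h(N(v))\ge4t_1(v)+t_2(v)+h(v)=2t_1(v)+1\ge3.\]
Either way~\eqref{eq:local} fails at $v$.
\end{proof}

By Claim~\ref{clm:types}, each vertex belongs to one of the following seven classes.
\[
\begin{array}{c|ccccccc}
\text{class}&P&B_0&B_1&A_0&A_1&A_2&L\\ \hline
\text{degree}&1&2&2&3&3&3&3\\
\text{degrees of neighbors}&3&3,3&2,3&3,3,3&2,3,3&2,2,3&1,3,3\\
h&4&2&1&1&0&-1&-1
\end{array}
\]
Let $Q$ be the set of vertices in $A_2$ with two $B_1$-neighbors, and let $R=A_2\setminus Q$.

\begin{claim}\label{clm:adj}
The classes are joined as follows:
\begin{enumerate}[\rm(i)]
\item No vertex of $A_0\cup A_1$ has a neighbor in $L\cup B_1$.
\item Each vertex of $R$ has one neighbor in each of $B_0$, $B_1$, and $A_2\cup L$. No vertex of $Q$ has an $A_0$-neighbor.
\item At most $|Q|$ edges have exactly one end in $A_0$.
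\end{enumerate}
\end{claim}

\begin{proof}
We use~\eqref{eq:local} and the last row of the table, where all values are at least $-1$.

(i): At a vertex of $L$, the $1$-neighbor contributes $4$ to a sum that is at most $2$.
At a vertex of $B_1$, the $2$-neighbor lies in $B_1$ and contributes $1$ to a sum that is at most $0$.
In both cases every $3$-neighbor has $h=-1$.

(ii): The two $2$-neighbors of a vertex of $R$ contribute at least $3$.
So they contribute exactly $3$, and the third neighbor has $h=-1$.
The two $2$-neighbors of a vertex of $Q$ contribute $2$, so the third neighbor has $h\le0$.

(iii): Let $vy$ be an edge with $v\in A_0$ and $y\notin A_0$.
Then $y$ is a $3$-vertex, and $y\in A_1$ by (i) and (ii).
By (i), the $2$-neighbor of $y$ lies in $B_0$.
The remaining neighbor $x$ of $y$ thus satisfies $1+2+h(x)\le2$, so $x\in Q\cup R\cup L$.
As $x$ has an $A_1$-neighbor, (i) and (ii) give $x\in Q$.
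The map $vy\mapsto x$ is injective, since $y$ is the only $3$-neighbor of $x$, and $v$ is the only $3$-neighbor of $y$ besides $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
By the table, the edges with at least one end in $B_1$ form a subgraph of maximum degree at most $2$.
Orient each of its components as a directed path or a directed cycle.
The set $B_1$ induces a perfect matching; let $X$ consist of the tails of its edges, so $|X|=|B_1|/2$.
Every vertex of $Q$ has degree $2$ in the oriented subgraph, so it has an out-neighbor in $B_1$.
The matching edge at that out-neighbor is directed away from it, so the out-neighbor lies in $X$.

Consider
\[S=P\cup B_0\cup X.\]
This set is independent, because vertices of $P\cup B_0$ have only $3$-neighbors and $X$ contains just one end of each matching edge.
The set $P$ dominates $L$, the set $X$ dominates $B_1\cup Q$, and $B_0$ dominates $A_1\cup R$ by Claim~\ref{clm:adj}~(i) and~(ii).
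No vertex of $A_0$ has a neighbor in $S$.
Hence $N[S]=V(G)\setminus A_0$.
In particular $S\ne\emptyset$, since otherwise $V(G)=A_0$ and $h(N(v))=3$ for every $v$, contrary to~\eqref{eq:local}.

Count the edges from each of $P$, $B_0$, and $B_1$ to the $3$-vertices.
By Claim~\ref{clm:adj}~(i) and~(ii),
\[|P|=|L|,\qquad 2|B_0|=|A_1|+|R|,\qquad |B_1|=2|Q|+|R|.\]
Since $14|S|=14|P|+14|B_0|+7|B_1|$, it follows that
\begin{align*}
w(N[S])-14|S|&=5\bigl(|L|+|A_1|+|Q|+|R|\bigr)-5|P|-8|B_0|-|B_1|\\
&=|A_1|+3|Q|.
\end{align*}
When $N[S]$ is deleted, a vertex of $A_0$ that loses $t$ neighbors gains weight $t^2\le3t$.
By Claim~\ref{clm:adj}~(iii), the total gain is at most $3|Q|$.
Therefore
\[w(G)-w(G-N[S])\ge w(N[S])-3|Q|=14|S|+|A_1|\ge14|S|,\]
contradicting the Key Lemma.
This proves Theorem~\ref{thm:subcubic}, and with it Theorem~\ref{thm:cubic}.
\end{proof}

\end{document}
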